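\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\calF}{\mathcal F}
\newcommand{\calU}{\mathcal U}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\E}{\mathbb E}

\title[Short proofs for the determinant construction]{Short proofs for the determinant construction of daisy-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng proved that the Tur\'an density of every daisy is at least
$\frac12\prod_{k\ge1}(1-5^{-k})=0.380166\ldots$, using sets of vectors over
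$\F_5$ with determinant $\pm1$. Feng also proved that no other finite field
and set of accepted determinants gives as large a constant. The proof of this
optimality theorem combines character sums, the Cauchy--Davenport theorem,
Kneser's theorem and an examination of small fields.

We give short, self-contained proofs of both results. Optimality follows from
one pigeonhole argument: if $A\subseteq\F_q^\times$ has a sum-free product
set, then $|A|\le q/3$ unless $q=2$ or $q=5$. The same bound determines the
best rule in every fixed dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $r\ge2$. The \emph{daisy} $D_r$ is the $r$-uniform hypergraph whose six
edges are obtained by adding two of four \emph{outer} vertices to a fixed
\emph{stem} of $r-2$ other vertices. Write $\ex(n,D_r)$ for the largest size
of a $D_r$-free family of $r$-subsets of $[n]$, and put
\[
 \pi(D_r)=\lim_{n\to\infty}\frac{\ex(n,D_r)}{\binom nr},
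 \qquad
 \beta_q=\prod_{k\ge1}(1-q^{-k}).
\]
Averaging over vertex links shows that $\pi(D_r)$ is nonincreasing in $r$.
Its limit was conjectured to be zero by Bollob\'as, Leader and Malvenuto
\cite{BLM} and by Bukh. Ellis, Ivan and Leader \cite{EIL} used the bases of
$\F_2^r$ to show that the limit is at least $\beta_2=0.288788\ldots$.

Feng \cite{Feng} generalized their construction as follows. Take a nonempty
set $A\subseteq\F_q^\times$ with $A=-A$, and labels
$v_1,\dots,v_n\in\F_q^r\setminus\{0\}$. Define
\[
 \calF_A=\bigl\{\{i_1<\dots<i_r\}\subseteq[n]:
          \det(v_{i_1},\dots,v_{i_r})\in A\bigr\}.
\]
Because $A=-A$, the order of the columns is immaterial. The main result of
\cite{Feng} comes in three parts, of which the first is a lower bound.

\begin{theorem}[The construction; {\cite[Theorem~1.1]{Feng}}]\label{thm:main}
Let $q=5$, $A=\{\pm1\}$ and $2\le r\le n$. Whatever the labels, $\calF_A$
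contains no $D_r$. For independent uniformly random nonzero labels,
\[
 \E|\calF_A|=\frac12\,\frac{\prod_{k=1}^r(1-5^{-k})}{(1-5^{-r})^r}\binom nr
 >\frac{\beta_5}2\binom nr.
\]
Hence $\lim_{r\to\infty}\pi(D_r)\ge\beta_5/2=0.380166\ldots$.
\end{theorem}

The second part describes all the rules that exclude daisies. Following
Feng, call the pair $(q,A)$ \emph{nice} if $\calF_A$ is $D_r$-free for all
$n\ge r\ge2$ and all labels, and let $\calU$ be the class of nice pairs. A
set $B$ is \emph{sum-free} if $(B+B)\cap B=\varnothing$.

\begin{theorem}[The criterion; {\cite[Theorem~1.2]{Feng}}]\label{thm:criterion}
The pair $(q,A)$ is nice if and only if $AA$ is sum-free, that is, if and
only if $0\notin AA-AA+AA$.
\end{theorem}

The third part compares the nice pairs. Let $p_r(q,A)$ be the probability
that $r$ independent uniform vectors of $\F_q^r\setminus\{0\}$ have
determinant in $A$. This is the expected density of $\calF_A$ under random
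labelling. Put $d(q,A)=\lim_{r\to\infty}p_r(q,A)$.

\begin{theorem}[Optimality; {\cite[Theorem~1.3]{Feng}}]\label{thm:optimal}
The largest value of $d(q,A)$ on $\calU$ is $\beta_5/2$. The pairs attaining
it are exactly the pairs $(5,\{\pm a\})$ with $a\in\F_5^\times$.
\end{theorem}

We prove all three theorems from first principles. For the first two, our
arguments are shortened forms of Feng's. In particular,
Theorem~\ref{thm:main} needs neither the Grassmann--Pl\"ucker identity nor
its degenerate cases: daisies are excluded because a $2\times2$ matrix with
entries $\pm1$ has determinant $0$ or $\pm2$.

The substantial simplification is in Theorem~\ref{thm:optimal}, which has
the longest proof of the three. Feng's proof, the only one we know of, uses a
character-sum estimate for $q\ge49$, the Cauchy--Davenport theorem for prime
$q$, a separate observation in characteristic $3$, and Kneser's theorem for
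each of $q=4,8,16,25,32$. We replace all of these by the following lemma.

\begin{lemma}[The one-third bound]\label{lem:third}
Let $A\subseteq\F_q^\times$ and suppose that $AA$ is sum-free. If $|A|>q/3$,
then either $q=2$ and $A=\{1\}$, or $q=5$ and $A=\{\pm a\}$ for some $a$.
\end{lemma}

The two exceptions are precisely the rules of Ellis, Ivan and Leader and of
Feng. The idea is that the ratios of elements of $A$ form a sum-free
subgroup of index at most $2$, and the Pythagorean identity
$(h-1)^2+4h=(h+1)^2$ leaves no room for such a subgroup when $q>5$.

The pigeonhole step that produces the subgroup is the classical one behind
Freiman's theorem on sets with $|AA|<\frac32|A|$
\cite{Freiman73,Freiman12}; see also Tao's exposition \cite{Tao}. We give it
in full, since the same step shows that the subgroup is sum-free. The closest
precursor in \cite{Feng} is the case $q=25$, where Kneser's theorem is used
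to identify $AA$ with the group of squares.

\smallskip
\noindent\textbf{Organization of the paper.}
Sections~\ref{sec:construction}, \ref{sec:criterion} and~\ref{sec:optimal}
prove Theorems~\ref{thm:main}, \ref{thm:criterion} and~\ref{thm:optimal},
respectively. Section~\ref{sec:applications} gives two further uses of
Lemma~\ref{lem:third}, and Section~\ref{sec:conclusion} comments on the scope
of the results.

\smallskip
\noindent\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$. The letter $q$ always denotes a prime power.
Sums and products of sets are taken elementwise, so that
$AA=\{ab:a,b\in A\}$.

\section{The family over \texorpdfstring{$\F_5$}{F5} contains no daisy}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We carry out both computations for a general pair $(q,A)$, so that they can
be reused later.

\smallskip
\noindent\emph{Daisy-freeness.}
Suppose that $\calF_A$ contains a daisy with stem labels $w_1,\dots,w_{r-2}$
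and outer labels $a,b,c,d$. Write $[xy]=\det(w_1,\dots,w_{r-2},x,y)$, so that
the six brackets of pairs of outer labels lie in $A$. As $[ab]\ne0$, the
stem labels together with $a,b$ form a basis. Modulo the span of the stem
labels, write $c\equiv c_1a+c_2b$ and $d\equiv d_1a+d_2b$. Then
\begin{equation}\label{eq:brackets}
 \bigl([ac],\,[bc],\,[ad],\,[bd],\,[cd]\bigr)
 =[ab]\cdot\bigl(c_2,\,-c_1,\,d_2,\,-d_1,\,c_1d_2-c_2d_1\bigr).
\end{equation}
If $q=5$ and $A=\{\pm1\}$, then all five entries of the last vector are
$\pm1$. But the first four force the fifth to be $0$ or $\pm2$, a
contradiction.

\smallskip
\noindent\emph{Density.}
We count the matrices with determinant in $A$. The first $r-1$ columns must
be independent, which allows $\prod_{j=0}^{r-2}(q^r-q^j)$ choices. The
determinant is then a nonzero linear form in the last column, which allows
$|A|q^{r-1}$ choices. All these columns are nonzero, and dividing by
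$(q^r-1)^r$ gives
\begin{equation}\label{eq:density}
 p_r(q,A)=\frac{|A|}{q}\cdot\frac{\prod_{k=2}^r(1-q^{-k})}{(1-q^{-r})^r}.
\end{equation}
For $q=5$ and $|A|=2$ the first factor is $\frac12(1-5^{-1})$, so linearity
of expectation gives the stated value of $\E|\calF_A|$. In that formula the
product exceeds $\beta_5$ and $(1-5^{-r})^r<1$, which gives the strict
inequality. Finally, $\ex(n,D_r)\ge\E|\calF_A|$, so $\pi(D_r)\ge\beta_5/2$
for every $r$.
\end{proof}

\section{Nice pairs and sum-free product sets}\label{sec:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If some $\calF_A$ contains a daisy, then \eqref{eq:brackets} gives the
Pl\"ucker relation
\[
 [ab][cd]+[ad][bc]=-c_2d_1[ab]^2=[ac][bd],
\]
so $AA$ is not sum-free.

Conversely, suppose that $xy+zw=uv$ with $x,y,z,w,u,v\in A$. Take $r=2$,
$n=4$ and, as in \cite{Feng}, the nonzero labels
\[
 a=(1,0),\qquad b=(0,x),\qquad c=(-w/x,\,u),\qquad d=(-v/x,\,z).
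\]
Then $[ab]=x$, $[ac]=u$, $[ad]=z$, $[bc]=w$, $[bd]=v$ and
$[cd]=(uv-zw)/x=y$. Thus $\calF_A$ is a copy of $D_2$, and $(q,A)$ is not
nice.
\end{proof}

\section{Why no other rule does as well}\label{sec:optimal}

\subsection{The one-third bound}

A nonempty sum-free set $B\subseteq\F_q$ is disjoint from $B+b$ for any
$b\in B$, and so has at most $q/2$ elements.

\begin{proof}[Proof of Lemma~\ref{lem:third}]
We have $|AA|\le q/2<\frac32|A|$. Let $H=\{a/b:a,b\in A\}$. For
$s=a/b\in H$, the sets $aA$ and $bA$ both lie in $AA$, so
\[
 |\{x\in A:sx\in A\}|=|aA\cap bA|\ge2|A|-|AA|>\tfrac12|A|.
\]
Any two subsets of $A$ of this size intersect. Hence for all $s,t\in H$
there is an $x$ with
\[
 x,\ sx,\ tx\in A.
\]
This has two consequences. First, $s/t=(sx)/(tx)\in H$, so $H$ is a subgroup
of $\F_q^\times$. Second, $s+t\ne1$, since otherwise
$x\cdot sx+x\cdot tx=x\cdot x$ would be an equation in $AA$. It follows that
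$H$ is sum-free, because $s+t=u$ in $H$ would give $s/u+t/u=1$.

Since $|H|\ge|A|>q/3$, the index of $H$ in $\F_q^\times$ is $1$ or $2$. If
it is $1$, then $q-1=|H|\le q/2$, so $q=2$ and $A=\{1\}$. If it is $2$, then
$q$ is odd and $H$ contains every nonzero square, including $4$. For
$h\in H\setminus\{\pm1\}$, all three terms of
\[
 (h-1)^2+4h=(h+1)^2
\]
would then lie in $H$, which is impossible. So $H\subseteq\{\pm1\}$. As
$|H|\ge|A|>q/3\ge1$, we get $|H|=|A|=2$. Therefore $q=2|H|+1=5$ and
$A=\{\pm a\}$.
\end{proof}

\subsection{Comparing the densities}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Since $1-rq^{-r}\le(1-q^{-r})^r\le1$, letting $r\to\infty$ in
\eqref{eq:density} gives
\begin{equation}\label{eq:limit}
 d(q,A)=\beta_q\frac{|A|}{q-1}
       =\frac{|A|}{q}\prod_{k\ge2}(1-q^{-k})<\frac{|A|}{q}.
\end{equation}
Each pair $(5,\{\pm a\})$ is nice by Theorem~\ref{thm:criterion}, because
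$\{\pm a^2\}$ is sum-free in $\F_5$. Its value is
\begin{equation}\label{eq:beta5}
 \frac{\beta_5}{2}\ge\frac12\Bigl(1-\sum_{k\ge1}5^{-k}\Bigr)=\frac38.
\end{equation}
Every other nice pair has $d(q,A)<1/3$. Indeed, by
Theorem~\ref{thm:criterion} and Lemma~\ref{lem:third}, either $|A|\le q/3$
and \eqref{eq:limit} applies, or $q=2$ and
$d(q,A)=\beta_2<\frac12\cdot\frac34\cdot\frac78<\frac13$.
\end{proof}

\section{Applications of the one-third bound}\label{sec:applications}

Nothing in this section is needed for the proofs above. Call the pairs
$(2,\{1\})$ and $(5,\{\pm a\})$ \emph{exceptional}. They are nice, and every
other nice pair has $q\ge3$ and $|A|\le q/3$.

\subsection{The best rule in a fixed dimension}

Using a uniform convergence estimate, Feng \cite[Remark~1.4]{Feng} showed
that $\sup_{\calU}p_r$ tends to $\beta_5/2$, but did not determine the
maximizers for a given $r$. They can now be read off.

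\begin{proposition}\label{prop:fixed}
For $r\ge5$, the maximizers of $p_r$ on $\calU$ are exactly the pairs
$(5,\{\pm a\})$. For $r\in\{2,3,4\}$, the only maximizer is $(2,\{1\})$. In
particular, $\max_{\calU}p_r\to\beta_5/2$ as $r\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:density} and \eqref{eq:beta5}, we have
$p_r(5,\{\pm a\})>\beta_5/2\ge3/8$. Rewrite \eqref{eq:density} as
\[
 p_r(q,A)=\frac{|A|}{q(1-q^{-r})}\prod_{k=2}^r\frac{1-q^{-k}}{1-q^{-r}},
\]
where each factor of the product is at most $1$. A nice pair that is not
exceptional therefore has $p_r\le\frac13\cdot\frac98=\frac38$.

It remains to compare the exceptional pairs. For $r\ge5$, discarding the
factors with $k>3$ gives
$p_r(2,\{1\})\le\frac{21}{64}\bigl(\frac{32}{31}\bigr)^3<\frac38$. For
$r=2,3,4$, formula \eqref{eq:density} gives the following values.
\[
 \begin{array}{c|ccc}
  r&2&3&4\\ \hline
  p_r(2,\{1\})&0.666\ldots&0.489\ldots&0.398\ldots\\
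  p_r(5,\{\pm a\})&0.416\ldots&0.390\ldots&0.382\ldots
 \end{array}
\]
In each column the first value is the larger.
\end{proof}

\subsection{The two-level construction}

Feng also uses nice pairs to build induced $C_6$-free subgraphs of a layer
of the hypercube, with limiting expected density $d(q,A)|A|/q$. The
optimization of this quantity in \cite[Proposition~5.1]{Feng} takes a second
pass through the fields, which Lemma~\ref{lem:third} makes unnecessary.

\begin{proposition}[Feng]
Every nice pair satisfies $d(q,A)|A|/q\le\beta_5/5$, with equality exactly
for the pairs $(5,\{\pm a\})$.
\end{proposition}

\begin{proof}
The pairs $(5,\{\pm a\})$ give $\beta_5/5\ge3/20$. A nice pair that is not
exceptional gives less than $1/9$, by \eqref{eq:limit}. The pair $(2,\{1\})$
gives $\beta_2/2<\frac12\prod_{k=1}^5(1-2^{-k})=\frac{9765}{65536}<\frac3{20}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

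\begin{remark}[Sign symmetry is unnecessary]
With the columns in increasing order of index, the definition of $\calF_A$
makes sense for every nonempty $A\subseteq\F_q^\times$. Given a daisy with
stem $I$, multiply the label of each outer vertex $i$ by
$(-1)^{|\{j\in I:\,j>i\}|}$. List the stem labels in increasing order of
index, and call the modified outer labels $a,b,c,d$, again in increasing
order of index. The six brackets in \eqref{eq:brackets} are then exactly the
determinants of the six edges, so they lie in $A$. This was our only use of
$A=-A$. Hence Theorems~\ref{thm:criterion} and~\ref{thm:optimal} hold
unchanged for this larger class of rules, which contains new nice pairs such
as $(3,\{1\})$.
\end{remark}

\begin{remark}[Other constructions]
Theorem~\ref{thm:optimal} concerns a single round of uniform labelling and
does not bound $\pi(D_r)$ from above. Peji\'c \cite[Proposition~14]{Pejic}
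has applied Feng's construction in several independent rounds to obtain the
slightly better bound $\lim_{r\to\infty}\pi(D_r)\ge8/21=0.380952\ldots$. We
do not improve that bound here.
\end{remark}

\section*{Disclosure of AI assistance}

This note, including its proofs, was written by an AI system.

\end{document}
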